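# Peak Shift and Linewidth of the Unitary Fermi Gas beyond the Boltzmann Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the first corrections to the high-temperature radio frequency (rf) line of the unitary Fermi gas at arbitrary spin imbalance. In the balanced gas, the first nonvanishing peak shift is $-0.485\,E_F\,\theta^{-2}\ln\theta$, where $\theta=T/T_F$. This is five times the shift of an impurity. The width is $1.248\,E_F\,\theta^{-1/2}(1-1.58\,\theta^{-3/2}+4.2\,\theta^{-9/4}+\dots)$. Three-body scattering enters the first correction and is included to all orders: at unitarity, all but finitely many of its terms are real and cause no damping. The largest contribution is a triple collision missing from self-consistent T-matrix theory. We also obtain the wing at negative detuning explicitly through third virial order.

---

The energy and lifetime of a particle in a strongly interacting medium are basic quantities in neutron matter, correlated metals and atomic gases. In the balanced unitary Fermi gas, their dependence on the state of the gas reduces to the single parameter $\theta=T/T_F$. The high-temperature thermodynamics of this system is known to several orders in the fugacity. Much less is known exactly about its dynamics.

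Rf spectroscopy measures these dynamics directly. Mukherjee *et al.* [1] followed the spectrum of the homogeneous gas from the superfluid to the Boltzmann regime, and Yan *et al.* [2] studied impurities over a similar range. The wing at large positive detuning is fixed by the contact [3]. For the peak, the high-temperature description in Ref. [1] is that of independent binary collisions [4,5]: no shift, and a width $\Gamma\approx1.2\,E_F/\sqrt\theta$.

Most calculations beyond this limit use T-matrix approximations, either fully self-consistent [6,7] or not [8], which omit part of the three-body problem. Sun and Leyronas [5] expressed the self-energy at second order in the fugacity through the three-body amplitude and evaluated it numerically. Mulkerin, Liu and Hu [9] applied this method to impurities, and Nishida [10] treated fast atoms at any temperature. However, the fugacity expansion of the self-energy is singular at the line center, so no fixed order determines the corrections to the peak.

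In this Letter, we obtain the imaginary part of the second-order self-energy without solving the three-body problem, and we resum the singular terms. This yields the leading shift and two corrections to the width, which to our knowledge have not been derived before.

We set $\hbar=m=k_B=1$, $\beta=1/T$, $\epsilon_k=k^2/2$ and $\int_p=\int d^3p/(2\pi)^3$. The rf field transfers $\downarrow$ atoms to a noninteracting state. The fugacities are $z_\uparrow=z$ and $z_\downarrow=rz$, so that $r=1$ is the balanced gas and $r\to0$ is an impurity. The Fermi energy $E_F$ refers to the $\uparrow$ atoms, and $f_p=ze^{-\beta\epsilon_p}$. In the normalization of Ref. [1], the spectrum at detuning $\omega=-\nu$ is

$$I=-\frac{E_F}{2n_\downarrow}\int_k n_F(\epsilon_k+\nu-\mu_\downarrow)\,\mathrm{Im}\frac{1}{\nu-\Sigma(k,\nu)},\tag{1}$$

where $n_F$ is the Fermi function and $\Sigma$ is the retarded self-energy at energy $\epsilon_k+\nu$.

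The two-body T-matrix at relative energy $s$ is $t(s)=-4\pi/\sqrt{-s-i0}$, which is purely imaginary for $s>0$. To first order, $\Sigma^{(1)}=\int_pf_p\,t(s_p)$ with $s_p=\nu+|\mathbf k-\mathbf p|^2/4$. At $\nu=0$ this equals $-i\gamma_k$, where

$$\gamma_k=\gamma_0\,g(x),\qquad \gamma_0=\frac{4zT}{\pi},\qquad g(x)=\frac{\sqrt\pi\,\mathrm{erf}\,x}{2x},\qquad x=\frac{k}{\sqrt{2T}}.\tag{2}$$

The leading line is therefore a thermal average of unshifted Lorentzians.

We begin with the peak position $E_p=-\omega_{\rm peak}$. Collisions between atoms of nearly equal velocity last a long time and produce a term $\nu\ln\nu$ in $\Sigma^{(1)}$. Other atoms interrupt these collisions and cut off the logarithm, much as in the density expansion of classical transport coefficients [11]. The two colliding atoms and the hole left in the medium are all damped, so $\nu$ is replaced by $\nu+i(1+2r)\gamma_k$. The self-energy then has a real part of order $z^2\ln z$, and

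$$\frac{E_p}{E_F}=-0.0970\,(1+4r)\,\frac{\ln\theta}{\theta^{2}}+O(\theta^{-2}).\tag{3}$$

The shift is attractive, as observed [1]. As $\theta\to\infty$ it is five times larger in the balanced gas than for an impurity, whose collision partners are undamped. All derivations are in the Supplemental Material.

The width requires the damping rate $\gamma(k,\nu)=-\mathrm{Im}\,\Sigma$ at order $z^2$, where three atoms can rescatter any number of times. Scale invariance fixes the phase of almost all of these processes. For every $\nu>0$ we find

$$\gamma(k,\nu)=\int_p\frac{4\pi f_p}{\sqrt{s_p}}\Big[1+(4r-1)f_p+rf_ke^{-\beta\nu}+(1+r)\bar f_p\Big]-r\,\gamma_{\rm ring}+O(z^3).\tag{4}$$

Here $\bar f_p$ is the average of $f$ over the sphere of radius $\sqrt{s_p}$ centered at $(\mathbf k+\mathbf p)/2$. The positive term $\gamma_{\rm ring}$ is the phase-space integral (S6) for three successive on-shell collisions.

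Combining Eq. (4) with the resummation gives the full width at half maximum,

$$\frac{\Gamma}{E_F}=\frac{1.248}{\sqrt\theta}\left[1+\frac{0.30-1.88\,r}{\theta^{3/2}}+\frac{a_r}{\theta^{9/4}}+\dots\right],\qquad a_1=4.2,\quad a_0=0.56 .\tag{5}$$

The omitted terms in the bracket are of order $\theta^{-3}$, up to logarithms. The $\theta^{-9/4}$ term arises because the medium shifts slow pairs away from resonance. Its coefficient uses one three-body constant from Ref. [10].

Self-consistent T-matrix theory contains every term of Eq. (4) except $\gamma_{\rm ring}$. For the balanced gas it therefore gives a $\theta^{-3/2}$ coefficient of $+0.04$, whereas the full value is $-1.58$.

Finally, we consider the wing at fixed negative detuning, where no resummation is needed. Since $(\Sigma^{(1)})^2$ is real for $\nu>0$, Eq. (1) reduces to

$$I(\omega=-\nu)=\frac{E_F}{2n_\downarrow\nu^2}\int_k n_F(\epsilon_k+\nu-\mu_\downarrow)\,\gamma(k,\nu)\,\big[1+O(z^2)\big].\tag{6}$$

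Together with Eq. (4), this includes all processes involving up to three atoms.

In conclusion, the rf peak leaves the Boltzmann limit nonanalytically, with a logarithm of the fugacity in its position and a half-integer power in its width. Equations (4) and (6) are exact at the stated order. Equations (3) and (5) also use diagrammatic power counting, without a rigorous bound on the remainder, and we have not evaluated the $\theta^{-2}$ constant in Eq. (3). The two corrections to the balanced width are $-30\%$ and $+35\%$ at $\theta=3$, the highest temperature of Ref. [1], and $-5\%$ and $+2\%$ at $\theta=10$. An experimental test thus needs hotter gases and weak final-state interactions, while real-frequency calculations can be tested against these coefficients directly.

---

# Supplemental Material

## SELF-ENERGY AT SECOND ORDER IN THE FUGACITY

Three atoms are described as a pair at contact and a spectator of momentum $\mathbf p$. In the center-of-mass frame at energy $\mathcal E+i0$, define

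$$D(\mathbf p)=t(\mathcal E-\tfrac34p^2),\qquad K(\mathbf p,\mathbf p')=\frac1{Q(\mathbf p,\mathbf p')-\mathcal E},\qquad Q=p^2+p'^2+\mathbf p\cdot\mathbf p' .$$

In any frame, $1/K$ is the kinetic energy of the three atoms minus the total energy. The atom-pair amplitude $X$ and propagator $\mathcal D$ obey [12]

$$X=K+K\mathcal DK,\qquad \mathcal D=D+DXD,\qquad XD=K\mathcal D,\tag{S1}$$

where products include $\int_p$.

Let $J^\dagger=[H_{\rm int},c^\dagger_{k\downarrow}]$. This operator removes an $\uparrow$ atom of momentum $\mathbf p$ and creates a contact pair of momentum $\mathbf k+\mathbf p$. The Hartree term vanishes at zero range, so the equation of motion gives

$$\Sigma+\frac{\Sigma^2}{\nu}+\dots=\sum_{i,j}\frac{(\varrho_i+\varrho_j)\,|\langle j|J^\dagger|i\rangle|^2}{\epsilon_k+\nu+E_i-E_j},$$

with grand-canonical probabilities $\varrho$. In the $\varrho_i$ term, the sum over $j$ produces $t$ if $i$ contains one atom, and $\mathcal D$ if it contains two. At order $z^2$ there are four contributions:

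$$\Sigma_a=-\int_pf_p^2\,t(s_p)+rz^2\int_p\int_0^\infty\frac{4\,dw}{\sqrt w}\,\frac{e^{-\beta(w+|\mathbf k+\mathbf p|^2/4)}}{s_p-w},\tag{S2}$$

$$\Sigma_b=(1+r)\int_{p,p'}f_pf_{p'}\,t(s_p)^2X(\mathbf p',\mathbf p'),\tag{S3}$$

$$\Sigma_c=-\int_{p,p'}f_pf_{p'}\,t(s_p)\,t(s_{p'})\,(X-K)(\mathbf p',\mathbf p),\tag{S4}$$

$$\Sigma_d=rz^2\int_P\oint\frac{dw}{2\pi i}\,e^{-\beta(w+P^2/4)}\,t(w)\,L\mathcal DL,\qquad L(\mathbf p)=\frac1{|\mathbf p-\mathbf P/2|^2-w}.\tag{S5}$$

In (S3) and (S4), the total momentum is $\mathbf k+\mathbf p+\mathbf p'$ and the total energy is $\epsilon_k+\nu+\epsilon_p+\epsilon_{p'}$. In (S5) they are $\mathbf k+\mathbf P$ and $\epsilon_k+\nu+w+P^2/4$. The contour encircles the positive axis counterclockwise, with $|\mathrm{Im}\,w|<\mathrm{Im}\,\nu$.

These terms arise as follows. Terms in which the spectator never interacts cancel against the partition function, except for the $\uparrow\uparrow$ exchange term at $\mathbf p=\mathbf p'$. That term is the first part of $\Sigma_a$, and the second part comes from $\varrho_j$.

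Free $\uparrow\uparrow$ and $\uparrow\downarrow$ states give the direct term $\Sigma_b$. The $\uparrow\uparrow$ exchange gives $\Sigma_c$, once the reducible part $(\Sigma^{(1)})^2/\nu$ is removed. The interacting part $LtL$ of the two-body resolvent gives $\Sigma_d$. At $r=1$ these are the diagrams of Ref. [5].

## REALITY OF THE THREE-BODY AMPLITUDE

In the center-of-mass frame, call $L(\mathbf p)=1/(|\mathbf p-\mathbf c|^2-w-i0)$ a *leg* if $0<w\le\mathcal E-3c^2$. Its *ball* is the set $|\mathbf p-\mathbf c|^2<w$.

The function $K(\mathbf p_0,\cdot)$ is a leg with $\mathbf c=-\mathbf p_0/2$ whenever $\mathcal E>\frac34p_0^2$. For $\nu>0$, the function $L$ in (S5) just above the cut is also a leg, with $w=\mathcal E-3c^2-\nu$.

**Lemma.** *For any two legs, $L_1DXDL_2$ is real. If their balls overlap, $L_1DL_2$ is real, and hence so is $L_1\mathcal DL_2$.*

*Proof.* We rotate the integration contours, as is customary in three-body theory [13], but about shifted centers. By (S1), it suffices to treat

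$$L_1DL_2,\qquad L_1DKDL_2,\qquad L_1DK\mathcal DKDL_2 .$$

Multiply $\mathcal E$, $w_1$ and $w_2$ by $-\eta^2$. The three integrals are analytic for $\mathrm{Re}\,\eta>0$ and take their physical values as $\eta\to-i$.

For $\eta>0$, change variables as follows. In the first integral put $\mathbf p=\mathbf c+\eta\mathbf u$, where $\mathbf c$ lies in both balls. In the other two, put $\mathbf p_j=\mathbf c_j+\eta\mathbf u_j$ for the argument of $L_j$, and $\mathbf p=\eta\mathbf u$ for each argument of $\mathcal D$.

By scale invariance, each expression becomes $\eta^{-2}$ times an integral in which $\mathcal D$ is taken at the fixed energy $-\mathcal E$. Every other denominator or radicand has the form $e+q(\mathbf u+\mathbf d/\eta)$. Here $q$ is a positive quadratic form, $\mathbf d$ is real, and $e$ is $\mathcal E$ or $w_j$.

In every case $q(\mathbf d)<e$:

- For the legs, this holds by the choice of centers.
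- For $D$ in the first integral, $\frac34c^2\le|\mathbf c-\mathbf c_1|^2+3c_1^2<\mathcal E$.
- For the remaining factors, it follows from $c_j^2<\mathcal E/3$ and $Q(\mathbf c_1,\mathbf c_2)\le\frac32(c_1^2+c_2^2)$.

On the unit arc from $\eta=1$ to $\eta=-i$, each denominator therefore has real part at least $e-q(\mathbf d)>0$.

The integrals also converge uniformly on this arc. Three equal-mass fermions have neither an Efimov effect nor a bound state at unitarity, and at negative energy $0\le-\mathcal D\le-\text{const}\cdot D$ [14]. The functions on which $\mathcal D$ acts are bounded and decay as $u^{-2}\ln u$, which suffices because $D\sim1/u$.

The new representation thus continues to $\eta=-i$. There, reversing all the $\mathbf u$ conjugates the integrand, since $\mathcal D(-\mathcal E)$ is real and parity invariant. The integral is real, and so is the prefactor $\eta^{-2}=-1$. ∎

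The proof does not require the multiple-scattering series to converge. The absence of a contact term in the unitary scattering rate of Ref. [10] corresponds to the limit of a zero-energy pair.

## DAMPING RATE

Let $\nu>0$, so that every $t(s_p)=-4\pi i/\sqrt{s_p}$ is imaginary.

**Terms $a$, $b$ and $c$.** Equation (S2) directly gives the terms $-f_p+rf_ke^{-\beta\nu}$ in Eq. (4).

In (S3), the two legs of $K\mathcal DK$ coincide. By the lemma,

$$\mathrm{Im}\,X=\mathrm{Im}\,K=\pi\,\delta\big(|\mathbf p'-\tfrac12(\mathbf k+\mathbf p)|^2-s_p\big).$$

This gives the term $(1+r)\bar f_p$.

In (S4), $1/K(\mathbf p,\mathbf k)=1/K(\mathbf p',\mathbf k)=-\nu<0$. Both balls contain $\mathbf k$, so $\Sigma_c$ is real.

**Term $d$.** Near $w=0$, $LDL\simeq D(\mathbf P/2)/(8\pi\sqrt{-w})$. Hence $t(w)L\mathcal DL\simeq t(s_{P/2})/2w$, and a small circle around the origin contributes $4r\int_pf_p^2\,t(s_p)$. This is the term $4rf_p$.

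The rest of the contour gives

$$rz^2\int_P\int_0^\infty\frac{2\,dw}{\sqrt w}\,e^{-\beta(w+P^2/4)}\,\big(L_+\mathcal DL_++L_-\mathcal DL_-\big).$$

Here $L_\pm$ is evaluated at $w\pm i0$, so that $L_-=L_+-2\pi i\,\delta_w$ with $\delta_w=\delta(|\mathbf p-\mathbf P/2|^2-w)$. Using $L^2=\partial_wL$ and (S1), the parenthesis equals

$$2L_+\mathcal DL_+\;-\;2\pi i\int_pD\,\partial_w\delta_w\;-\;4\pi i\,\delta_wDK\mathcal DL_+\;-\;4\pi^2\,\delta_wDXD\,\delta_w .$$

On the support of $\delta_w$, $D(\mathbf p)=t(s_{P-p})$ is imaginary, and it remains so nearby. There the ball of $K(\mathbf p,\cdot)$ contains both $\mathbf k$ and $\mathbf P-\mathbf p$, because $1/K=-\nu$ at these points. It follows that:

- The first term is real by the lemma.
- The second is real because $D$ is imaginary.
- The third is real because $\mathbf P-\mathbf p$ lies on the boundary of the ball of $L_+$, so the two balls overlap.
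- In the fourth, $X-K$ is real because both balls contain $\mathbf k$.

Only $\mathrm{Im}\,K$ in the fourth term survives. It contributes $+r\gamma_{\rm ring}$ to $\mathrm{Im}\,\Sigma$, where

$$\gamma_{\rm ring}=8\pi z^2\int_P\int_0^\infty dw\,\sqrt w\,e^{-\beta(w+P^2/4)}\left\langle\frac{\delta(\Delta)}{\sqrt{s_{P-p}\,s_{P-p'}}}\right\rangle,\tag{S6}$$

$$\Delta=\epsilon_p+\epsilon_{p'}+\epsilon_{\mathbf k+\mathbf P-\mathbf p-\mathbf p'}-\epsilon_k-\nu-w-P^2/4 .$$

The average is over independent points $\mathbf p,\mathbf p'$ on the sphere $|\mathbf p-\mathbf P/2|^2=w$. This proves Eq. (4).

At this order, self-consistent T-matrix theory retains $\Sigma_a$, the part $K+KDK$ of $X$ in $\Sigma_b$, and the part $D$ of $\mathcal D$ in $\Sigma_d$. It thus misses exactly (S6) in the damping.

**The limit $\nu\to0^+$.** Put $\boldsymbol\kappa=\mathbf k-\mathbf P/2$, $w=q^2$ and $\sigma=2q^2/(\kappa^2+q^2)$. Write the two points as $\mathbf P/2+q\mathbf n$ and $\mathbf P/2+q\mathbf n'$.

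The variable $c=|\mathbf n+\mathbf n'|/2$ has distribution $2c\,dc$ on $[0,1]$. The delta function sets the cosine between $\boldsymbol\kappa$ and $\mathbf n+\mathbf n'$ to $qc/\kappa$, with weight $1/(4q\kappa c)$. In terms of the remaining azimuth $\phi$,

$$16\,s_{P-p}s_{P-p'}=(\kappa^2+q^2+2q^2c^2)^2-4q^2(\kappa^2-q^2c^2)(1-c^2)\cos^2\phi .$$

The average over $\phi$ gives an arithmetic-geometric mean $M$. The angular bracket in (S6) then equals $\rho(\sigma)/[2q\kappa(\kappa^2+q^2)]$, with $\rho=4R$ and

$$R(\sigma)=\int_0^{\min(1,\sqrt{2/\sigma-1})}\frac{dc}{M\big(1+\sigma c^2,\ \sqrt{(1-\sigma)^2+4\sigma c^2}\big)} .$$

The $\bar f_p$ integral in Eq. (4) is one half of (S6) with $\mathbf n'=\mathbf n$. It has the same form, with $\rho=1/(1+\sigma)$ for $\sigma<1$ and $\rho=0$ otherwise.

For any $\rho$, integrating over the direction of $\boldsymbol\kappa$ and over $\kappa^2+q^2$ turns (S6) into $z\gamma_0\int_0^2\rho\,h_\sigma\,d\sigma$, where

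$$h_\sigma(x)=e^{-\sigma x^2}g\big(x\sqrt{2-\sigma}\big).$$

The $z^2$ term of $\gamma(k,0^+)$ is therefore

$$\frac{\gamma^{(2)}_k}{z\gamma_0}=\Big(2r-\frac12\Big)h_0+rh_1+(1+r)\int_0^1\frac{h_\sigma\,d\sigma}{1+\sigma}-4r\int_0^2R\,h_\sigma\,d\sigma .\tag{S7}$$

**Two checks at $r=1$.** At large $\nu$, Eq. (4) depends only on the distribution $f_p+3f_p^2$. Its zeroth and second moments reproduce the density and energy with the known virial coefficient $b_2=3/(4\sqrt2)$, as the operator product expansion requires [10].

At large $k$, Eq. (S7) contains the term $-32\sqrt2\,\pi^2n_\uparrow^2\lambda/k^3$, where $\lambda=\sqrt{2\pi/T}$. This can be obtained independently in the eikonal approximation [15]. A fast atom feels the potential $t(k^2/4)\sum_j\delta(\mathbf r-\mathbf r_j)(1-\mathcal P_j)$, with $\mathcal P_j$ the spin exchange. The second cumulant adds

$$\frac{64\pi^2}{k^3}\int_0^\infty dl\,\big[g_{\uparrow\downarrow}(l)-2g_{\uparrow\uparrow}(l)\big]$$

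to the damping, where the finite part is understood. The connected pair distributions are $g_{\uparrow\uparrow}=-n_\uparrow^2e^{-2\pi l^2/\lambda^2}$ and $g_{\uparrow\downarrow}=n_\uparrow^2(\lambda^2/\pi l^2)e^{-2\pi l^2/\lambda^2}$. The integral equals $n_\uparrow^2\lambda(-\sqrt2+1/\sqrt2)$, and its two parts separately match the ring and $\bar f_p$ terms. This nonlocal contribution lies outside the local expansion of Ref. [10].

## THRESHOLD RESUMMATION

The line center has $\nu\sim zT$. Singularities at small $\nu$ come from long times. The phase of a state of particles and holes with total momentum $\mathbf k$ is stationary only when all velocities coincide, that is, when all momenta equal $\mathbf k$.

We therefore expand by regions [16]. An atom is *slow* if its momentum lies within $q\sim\sqrt{|\nu|}$ of $\mathbf k$, and *fast* otherwise. Fast atoms contribute a power series in $z$ and $\nu$, and they induce couplings among the slow ones. The leading slow diagram consists of one pair and one hole. In units $T=1$, scale invariance gives the relative size of its corrections:

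- A fast atom that scatters from $j$ slow lines has $j-1$ propagators of order $1/q$. The resulting vertex $zq^{1-j}$ must be compared with the vacuum $j$-body amplitude $q^{5-3j}$. The ratio is $z/q^2$ for $j=1$, which is the damping (2), and at most $z$ for $j\ge2$.
- A fast atom that scatters from a slow pair at contact shifts $1/a$, with relative size $z/q$.
- Each additional slow hole costs a factor $z$.
- Gradients of $f$ and $\gamma$ cost a factor $q$. They are odd under reflection about $\mathbf k$, so they first contribute at order $q^2$.

Damping of the fast atoms matters only for momentum transfers of order $z$, which contribute $O(z^3)$ to $\Sigma$. For $q^2\sim z$, we must thus resum the damping of slow atoms and keep the shift of $1/a$ to first order. All other corrections to the slow diagram are $O(z^3)$ in $\Sigma$, up to logarithms.

Both couplings of the pair can be read off from (S3). Let a pair of small energy $s$ move at speed $v$ relative to a third atom. The singular part of $X$ comes from $KDK\simeq t(v^2/4)\int_u(u^2-s)^{-2}$, and

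$$X=\frac1{v\sqrt s}-\frac{\tau}{v^2}+O(\sqrt s).$$

The first term is the expansion of $t\big(s+i(1+r)\gamma_k\big)$. The finite part is the regularized forward amplitude that multiplies the contact density $\mathcal C$ in the energy of a fast atom. Equation (2.2) of Ref. [10] gives that energy at unitarity as $\epsilon_k(1-7.54\,\mathcal C/k^4+\dots)$, so $\tau=3.77$. The induced inverse scattering length is

$$\alpha_k=4\pi\tau(1+r)\int_p\frac{f_p}{|\mathbf k-\mathbf p|^2}=\sqrt{\frac{2T}{\pi}}\,\tau(1+r)\,zF(x),\qquad F(x)=\int_0^1e^{-x^2(1-u^2)}du .$$

The $\uparrow$ hole adds its own damping $r\gamma_k$, which appears at fixed order in the $\partial_w\delta_w$ term of $\Sigma_d$. With $b=1+2r$ and $\zeta=\nu+ib\gamma_k$, the slow diagram is

$$\frac{4f_k}{\pi^2}\int q^2dq\,\frac{4\pi}{\alpha_k+i\sqrt{\zeta+q^2}} .$$

Keeping its nonanalytic part and adding the regular series gives

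$$\Sigma=-i\big(\gamma_k+\gamma_k^{(2)}\big)-\frac{4i}{\pi}f_k\,\zeta\ln\frac\zeta T-8\alpha_kf_k\sqrt\zeta+U_k+iV_k\nu+O(z^3).\tag{S8}$$

The regular terms are fixed by matching to the fugacity expansion for $\gamma_k\ll\nu\ll T$. In this range $\Sigma^{(1)}$ is imaginary, so $V_k=O(z)$ is real. The $z^2$ parts of the two nonanalytic terms are real. The imaginary constant is therefore exactly (S7), and $U_k=O(z^2)$ is real.

## PEAK POSITION AND WIDTH

A correction obeying $\Sigma(-\nu)=-\Sigma(\nu)^*$ changes the line by an even function of $\nu$. One obeying $\Sigma(-\nu)=\Sigma(\nu)^*$ changes it by an odd function. To first order, the even part alters only the width, and the odd part only the position. We separate them by writing $\zeta=i(b\gamma_k-i\nu)$.

The occupation factor in Eq. (1) is $rf_k(1-rf_k-\beta\nu)$. Below, $\langle\cdot\rangle$ is the normalized average with weight $x^2e^{-x^2}$. The fugacity is related to $\theta$ by

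$$n_\uparrow\lambda^3=z+(\sqrt2\,r-2^{-3/2})z^2+\dots=\frac{4}{3\sqrt\pi}\,\theta^{-3/2}.\tag{S9}$$

**Position.** The logarithmically enhanced odd part of (S8) is

$$\Sigma_o=-\frac4\pi f_k\ln(1/z)\,(b\gamma_k-i\nu).$$

The other odd terms, including $U_k$, $V_k$ and $\beta\nu$, shift the peak by $O(z^2T)$. Setting $\partial_\nu I=0$ gives

$$E_p\,\langle2/\gamma_k^3\rangle=\big\langle2\,\mathrm{Re}\,\Sigma_o/\gamma_k^3+\mathrm{Im}\,\partial_\nu\Sigma_o/\gamma_k^2\big\rangle,$$

and hence

$$E_p=-\frac{8(1+4r)}{\pi^2}\,\frac{\langle e^{-x^2}g^{-2}\rangle}{\langle g^{-3}\rangle}\,z^2T\ln\frac1z+O(z^2T).$$

The two averages are $0.5694$ and $4.038$. With (S9), this is Eq. (3).

**Width.** The even part of the logarithmic term in (S8) is $2f_k\zeta$. It multiplies the residue by $1+2f_k$ and the damping by $1-4rf_k$. With $y=\nu/\gamma_0$, the even part of the line is proportional to

$$\Phi(y)=\Big\langle\big[1+(2-r)ze^{-x^2}\big]\,\mathrm{Re}\frac1{g+\varepsilon-iy}\Big\rangle,$$

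$$\varepsilon=\gamma^{(2)}_k/\gamma_0-4rzh_1+4\tau(1+r)\,z^{3/2}e^{-x^2}F\sqrt{bg-iy}.$$

At $z=0$, the half maximum lies at $y_0=0.6515$. This gives $\Gamma=2y_0\gamma_0=1.248\,E_F/\sqrt\theta$. A small change $\delta\Phi$ alters $y_0$ by the fraction

$$\frac{\delta\Phi(y_0)-\frac12\delta\Phi(0)}{N},\qquad N=-y_0\Phi'(y_0)=0.7045 .$$

The integrands are even and analytic in $x$, so the trapezoidal rule with step $1/2$ suffices. Table S1 lists its weights $W$, together with

$$A=\frac WN\left[\frac1{2g^2}-\mathrm{Re}\frac1{(g-iy_0)^2}\right],\qquad B_b=We^{-x^2}F\left[\frac{\sqrt{bg}}{2g^2}-\mathrm{Re}\frac{\sqrt{bg-iy_0}}{(g-iy_0)^2}\right].$$

TABLE S1. Quadrature nodes. The exact identities $\langle g\rangle=1/\sqrt2$ and $\sum Ag=1$ serve as checks.

| $x$ | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 |
|---|---|---|---|---|---|---|---|
| $W$ | 0.21970 | 0.41511 | 0.26759 | 0.08267 | 0.01361 | 0.00125 | 0.00007 |
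| $g$ | 0.9226 | 0.7468 | 0.5708 | 0.4410 | 0.3543 | 0.2954 | 0.2532 |
| $A$ | 0.1014 | 0.4468 | 0.6495 | 0.3721 | 0.0960 | 0.0125 | 0.0009 |
| $B_3$ | 0.0573 | 0.0752 | 0.0154 | 0.0007 | 0 | 0 | 0 |
| $B_1$ | 0.0089 | 0.0241 | 0.0064 | 0.0004 | 0 | 0 | 0 |

Let $H_\sigma=\sum Ah_\sigma$. At $\sigma=0,\frac15,\frac12,1,2$ it equals $0.7680$, $0.5559$, $0.3795$, $0.2378$ and $0.1293$. The product $(1+\sigma)H_\sigma$ is nearly linear in $1/(1+\sigma)$ and is easily interpolated.

At $\sigma=0,\frac14,\frac12,\frac34,1$, the function $R$ equals $1$, $1.006$, $1.023$, $1.052$ and $1.094$. For $\sigma>1$, rescaling $c$ gives $R(\sigma)=\sqrt{2/\sigma-1}\,R(2-\sigma)$. Integrating,

$$\int_0^1\frac{H_\sigma\,d\sigma}{1+\sigma}=0.3095,\qquad\int_0^2R\,H_\sigma\,d\sigma=0.538 .$$

The weight factor in $\Phi$ contributes $0.0582\,(2-r)z$. The fractional change of $y_0$ at order $z$ is therefore

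$$z\Big[0.7680\big(2r-\tfrac12\big)-3(0.2378)r+0.3095(1+r)-4(0.538)r+0.0582(2-r)\Big]=(0.042-1.08\,r)\,z .$$

At order $z^{3/2}$, the coefficient is $4\tau(1+r)\sum B_b/N$. This equals $6.37$ for $r=1$ and $0.85$ for $r=0$. Eliminating $z$ from $\Gamma=2y_0\gamma_0$ with (S9) gives Eq. (5).
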